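\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sA}{\mathcal{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dic}{Dic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}

\title[Hyperelliptic groups in characteristic $p$]{The classification of hyperelliptic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

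\begin{document}

\begin{abstract}
We determine the finite groups which act freely and without translations on an Abelian threefold, in every characteristic $p$, and on an Abelian fourfold, for $p \geq 5$. In dimension four the answer depends on $p$ modulo $120$. For groups of order prime to $p$ we give a criterion valid in all dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field. A hyperelliptic variety over $k$ is a quotient $X = A/G$, where $A$ is an Abelian variety and $G \neq 1$ is a finite group of automorphisms of the variety $A$ whose non-trivial elements have no fixed points and are not translations. We denote by $\HH_n(k)$ the set of isomorphism classes of the groups $G$ which occur with $\dim A = n$.

The aim of this paper is to determine $\HH_n(k)$ when $k$ has characteristic $p>0$. For surfaces the answer is part of the classification of Bombieri and Mumford \cite{BM}: as in characteristic zero, $G$ is cyclic of order $2,3,4$ or $6$.

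In higher dimension the known lists are those over $\CC$. Write $C_d$ for the cyclic group of order $d$, and let $\sA$ be the set of the $16$ groups
\begin{gather*}
C_2,\ C_3,\ C_4,\ C_5,\ C_6,\ C_8,\ C_{10},\ C_{12}, \\
C_2^2,\ C_2 \times C_4,\ C_2 \times C_6,\ C_2 \times C_{12},\ C_3^2,\ C_3 \times C_6,\ C_4^2,\ C_6^2.
\end{gather*}
By the work of Uchida and Yoshihara \cite{UY}, Lange \cite{Lange}, Dekimpe, Ha{\l}enda and Szczepa\'nski \cite{DHS}, and Catanese and Demleitner \cite{CD}, one has $\HH_3(\CC) = \sA \cup \{D_4\}$, where $D_4$ is dihedral of order $8$. Demleitner \cite{Dem} showed that $\HH_4(\CC)$ consists of $79$ groups.

In characteristic $p$, Chen, Wang and Zhang \cite{CWZ} describe the Albanese map of irregular threefolds with numerically trivial canonical class, and R\"ossler and Schr\"oer \cite{RS} study varieties with trivial tangent bundle. To our knowledge $\HH_n(k)$ had not been determined for any $n \geq 3$. Two things change with respect to the complex case. Some groups disappear, because there are too few $p$-torsion points. New groups appear, because the representation of $G$ on the Tate module need not be defined over $\QQ$.

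Consider the dicyclic group of order $4m$,
$$\Dic_m := \langle x,y \mid x^{2m} = 1,\ y^2 = x^m,\ yxy^{-1} = x^{-1} \rangle ,$$
so that $\Dic_2$ is the quaternion group $Q_8$. We can now state our main theorem.

\begin{thm}\label{three}
Let $k$ have characteristic $p>0$.

(I) If $p \geq 5$, then $\HH_3(k) = \HH_3(\CC)$.

(II) If $p = 3$, then $\HH_3(k)$ is obtained from $\HH_3(\CC)$ by removing $C_3^2$, $C_3 \times C_6$, $C_6^2$ and adding $\Dic_3$.

(III) If $p=2$, then $\HH_3(k)$ is obtained from $\HH_3(\CC)$ by removing $C_2 \times C_4$, $C_2 \times C_{12}$, $C_4^2$, $C_6^2$, $D_4$ and adding $\Dic_2 = Q_8$.

(IV) Let $p \in \{2,3\}$ and let $A/G$ be a hyperelliptic threefold with $G = \Dic_p$. Then, for a suitable origin, $A = S \times E$ with the diagonal action, where $E$ is the supersingular elliptic curve, on which $G$ acts as a subgroup of $\Aut(E,0)$, and $S$ is an Abelian surface, on which
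$$x(s) = s + a, \qquad y(s) = \sigma(s) + b.$$
Here $\sigma \in \Aut(S,0)$ is an involution, $a \in S(k)$ has order $2p$, and
$$\sigma(a) = -a, \qquad b + \sigma(b) = pa.$$
Conversely, any such data define a hyperelliptic threefold with group $\Dic_p$.
\end{thm}

In dimension four the complex list is incomplete for infinitely many $p$.

\begin{thm}\label{four}
Let $k$ have characteristic $p \geq 5$. Then $\HH_4(k)$ consists of the $79$ groups of $\HH_4(\CC)$ and of the following further groups:

(I) the groups $\Dic_m$ with $m \in \{4,5,6\}$ and $p \not\equiv \pm 1 \pmod{2m}$;

(II) if $p=5$, the group $C_5 \rtimes C_8 := \langle x,y \mid x^5 = y^8 = 1,\ yxy^{-1} = x^2 \rangle$.

In particular, $\HH_4(k) = \HH_4(\CC)$ if and only if $p \equiv \pm 1, \pm 49 \pmod{120}$.
\end{thm}

We do not determine $\HH_4(k)$ for $p = 2,3$. The new groups act on supersingular Abelian surfaces. Such actions are familiar from the study of generalized Kummer surfaces, see Katsura \cite{Katsura} and Rybakov \cite{Rybakov}.

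Both theorems use a criterion which holds in every dimension. Adapting the notion of a special cohomology class from the theory of flat manifolds (see \cite{Charlap}), we call a $\QQ_\ell[G]$-module \emph{special} if it contains a $G$-stable lattice $T$ with a class in $H^2(G,T)$ whose restriction to every subgroup of order $\ell$ is non-zero. We call a character $\psi$ of $G$ \emph{admissible} if it is faithful and rational valued, is the character of a symplectic representation, and is afforded by a special $\QQ_\ell[G]$-module for every prime $\ell$. This notion does not involve $k$.

\begin{thm}\label{criterion}
Let $k$ have characteristic $p \geq 0$, and let $G \neq 1$ be a finite group whose order is invertible in $k$. A character $\psi$ of $G$ is the character on the Tate module of $A$, for some hyperelliptic variety $A/G$ over $k$, if and only if

(I) $\psi$ is admissible, and

(II) whenever an irreducible character $\chi$ of quaternionic type occurs in $\psi$ with odd multiplicity, $p$ is positive and has even residue degree in $\QQ(\chi)$.

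In particular, let $n \geq 2$, $p > 2n-1$, and let $M_n$ be the least common multiple of the integers $d$ with $\varphi(d) \leq 2n-2$. Then $\HH_n(k)$ contains $\HH_n(\CC)$, depends only on $p$ modulo $M_n$, and equals $\HH_n(\CC)$ if $p \equiv \pm 1 \pmod{M_n}$.
\end{thm}

\section{Proof of the criterion}

We begin with some notation. An action of a finite group $G$ on an Abelian variety $A$ is written
$$g(z) = \rho(g) z + t_g,$$
where $\rho \colon G \to \Aut(A,0)$ is the linear part. For every prime $\ell$, including $\ell = p$, we put $T_\ell A = \varprojlim A[\ell^i](k)$ and $V_\ell A = T_\ell A \otimes \QQ_\ell$. For $\ell \neq p$ the character $\psi_A$ of $V_\ell A$ is rational valued and independent of $\ell$. If $p>0$, it is also the character of the Dieudonn\'e module of $A[p^\infty]$, see \cite[Ch.~V]{Demazure}. The \emph{eigenvalues} of $g$ on $A$ are those of $\rho(g)$ on $V_\ell A$, $\ell \neq p$.

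Since $A$ has a $G$-invariant polarization, $\psi_A$ is the character of a symplectic representation. For a rational valued character this means that the constituents of real type have even multiplicity. Moreover, every $G$-stable Abelian subvariety (that is, stable under $\rho$) has a $G$-stable complement up to isogeny. We say that $A$ is \emph{$G$-simple} if $0$ and $A$ are its only $G$-stable Abelian subvarieties.

Let $\chi$ be an irreducible character of $G$, and let $\Tr \chi$ be the sum of its Galois conjugates. The corresponding simple factor of $\QQ[G]$ is central simple of degree $\chi(1)$ over $\QQ(\chi)$, and its local indices are called the local indices of $\chi$. We shall use the following standard facts, see \cite[\S 74]{CR}.

\begin{itemize}
\item A rational valued character is afforded by a $\QQ_\ell[G]$-module if and only if the multiplicity of each $\chi$ is divisible by the local indices of $\chi$ above $\ell$. It is afforded by a $\QQ[G]$-module if and only if this holds at all places. In the latter case we say that it is \emph{defined over $\QQ$}.
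\item The local index is $1$ at finite places prime to $|G|$. At an infinite place it is $2$ if $\chi$ is of quaternionic type, and $1$ otherwise.
\item If $\chi$ is real valued, all its local indices are at most $2$ (Brauer--Speiser).
\end{itemize}

Finally, any homomorphism $G \to \End^0(A)^\times$ comes from a linear action on an Abelian variety isogenous to $A$. Indeed, for sufficiently divisible $N$, the image of $(Ng)_{g \in G} \colon A \to A^{|G|}$ is stable under the permutation action of $G$.

\begin{lemma}\label{special}
(1) If $G$ acts freely on $A$, then $V_\ell A$ is special for every prime $\ell$, including $\ell = p$.

(2) Let $G$ act linearly on $A$, with $|G|$ invertible in $k$. If $V_\ell A$ is special for all $\ell$ dividing $|G|$, then $G$ acts freely on an Abelian variety isogenous to $A$, with the same character.
\end{lemma}

\begin{proof}
The translation parts $t_g$ form a cocycle, and every cocycle defines an action with linear part $\rho$. A subgroup has a fixed point if and only if the class of the cocycle restricts to zero on it.

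The torsion subgroup of $A(k)$ is $\bigoplus_\ell V_\ell A/T_\ell A$, and the quotient is a $\QQ$-vector space. Hence, compatibly with restriction to subgroups,
$$H^1(G,A(k)) \cong \bigoplus_\ell H^1(G, V_\ell A/T_\ell A) \cong \bigoplus_\ell H^2(G,T_\ell A).$$
An action is free if and only if no subgroup of prime order has a fixed point, and for a subgroup of order $\ell$ only the $\ell$-th summand can be non-zero. This proves (1).

For (2), rescale the given lattices so that they contain $T_\ell A$. They are then the Tate modules of the quotient of $A$ by a finite $G$-stable subgroup, and the given classes define a free action on this quotient.
\end{proof}

\begin{lemma}\label{parity}
Let $G$ act linearly on $A$, where $p>0$ does not divide $|G|$. If a real valued irreducible character $\chi$ has odd multiplicity $\mu$ in $\psi_A$, then the residue degree $f$ of $p$ in $\QQ(\chi)$ is even.
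\end{lemma}

\begin{proof}
The $f$ conjugates of $\chi$ over $\QQ_p$ determine a central idempotent $e \in \ZZ_p[G]$. The $p$-divisible group $Z := e A[p^\infty]$ has height $f \mu \chi(1)$. Since $\chi$ is real valued, $e$ is invariant under $g \mapsto g^{-1}$. Therefore a $G$-invariant polarization gives an isogeny from $Z$ to its dual, and
$$\dim Z = \tfrac12 f \mu \chi(1).$$
On the other hand, $\Lie Z$ is a module over $e\,k[G]$, which is a product of matrix algebras of size $\chi(1)$. Thus $\chi(1)$ divides $\dim Z$, and $f\mu$ is even.
\end{proof}

We now construct Abelian varieties with a prescribed character. Over $\CC$ the next lemma goes back to Johnson \cite{Johnson}.

\begin{lemma}\label{CM}
Let $\psi$ be the character of a symplectic representation, and assume that it is defined over $\QQ$. Then, in any characteristic, $\psi = \psi_A$ for a linear action of $G$ on an Abelian variety $A$ over $k$.
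\end{lemma}

\begin{proof}
Let $U$ be a $\QQ[G]$-module with character $\psi$, and let $\beta$ be an invariant positive definite form on $U$. An invariant symplectic form exists on $U \otimes \CC$, hence on $U$. Write it as $\beta(\xi u,v)$, where $\xi \in \End_G(U)$ is invertible and skew-adjoint. Then $\QQ[\xi]$ is a product of CM fields $K_j$. Accordingly $U = \bigoplus_j K_j^{m_j}$, and $G$ acts through $\prod_j \GL(m_j,K_j)$.

For each $j$ there is an Abelian variety $B_j$ over $k$ of dimension $[K_j:\QQ]/2$ with $K_j \subset \End^0(B_j)$: such varieties exist over number fields and have potentially good reduction everywhere \cite{ST}. Since $V_\ell B_j$ is free of rank one over $K_j \otimes \QQ_\ell$ for $\ell \neq p$, we can take $A$ isogenous to $\prod_j B_j^{m_j}$.
\end{proof}

Let $\mathbb D_p$ be the quaternion algebra over $\QQ$ ramified exactly at $p$ and $\infty$. It is the endomorphism algebra of a supersingular elliptic curve $E$ over $k$.

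\begin{lemma}\label{ss}
Let $p>0$, and let $\chi$ be of quaternionic type, with local index $1$ at all finite places. If $F := \QQ(\chi)$ has even local degree at $p$, then $\Tr \chi = \psi_A$ for a linear action of $G$ on an Abelian variety $A$ over $k$.
\end{lemma}

\begin{proof}
Put $\chi(1) = 2r$. The simple factor of $\QQ[G]$ belonging to $\chi$ has the same local invariants as $\mathbb D_p \otimes F$, so it is isomorphic to $M_r(\mathbb D_p \otimes F)$. This algebra embeds in
$$M_{r[F:\QQ]}(\mathbb D_p) = \End^0\big(E^{r[F:\QQ]}\big).$$
The resulting character is a multiple of $\Tr \chi$ and has degree $\chi(1)[F:\QQ]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $A/G$ be hyperelliptic. Then $\psi_A$ is admissible by Lemma \ref{special}; for $\ell = p$ there is nothing to check, since $p$ does not divide $|G|$. If $p>0$, condition (II) is Lemma \ref{parity}. If $p=0$, it holds because $\psi_A$ is defined over $\QQ$, by comparison with singular homology.

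Conversely, assume (I) and (II), and write
$$\psi = \psi_0 + \sum_j \Tr \chi_j,$$
where the $\chi_j$ represent the Galois orbits of quaternionic constituents of odd multiplicity. A finite local index of $\chi_j$ divides this multiplicity by (I) and is at most $2$, so it equals $1$. Hence Lemma \ref{ss} applies to $\chi_j$.

In $\psi_0$ every multiplicity is divisible by all local indices, and the constituents of real type have even multiplicity. Hence Lemma \ref{CM} applies to $\psi_0$. Taking the product, we get a linear action with character $\psi$, and then a free action by Lemma \ref{special}. There are no translations since $\psi$ is faithful.

For the last assertion, note that an automorphism without fixed points has the eigenvalue $1$, with multiplicity at least $2$. So in any characteristic the exponent of a hyperelliptic group in dimension $n$ divides $M_n$, whose prime factors are at most $2n-1$. The fields $\QQ(\chi)$ in (II) are real subfields of $\QQ(\zeta_{M_n})$. The residue degree of $p$ in them depends only on $p$ modulo $M_n$, and is $1$ if $p \equiv \pm 1$.
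\end{proof}

Conditions (I) and (II) also hold for free actions without translations on arbitrary complex tori. Hence the complex lists are the same for tori and for Abelian varieties.

We record two further consequences. In the first one $p$ may divide $|G|$.

\begin{lemma}\label{rational}
Let $A/G$ be hyperelliptic of dimension $n$ in characteristic $p>0$. If $\psi_A$ is defined over $\QQ$, then $G \in \HH_n(\CC)$.
\end{lemma}

\begin{proof}
Let $U$ be a $\QQ[G]$-module with character $\psi_A$. For $\ell \neq p$, the module $U \otimes \QQ_\ell \cong V_\ell A$ is special. The \'etale part of $A[p^\infty]$ is a $G$-stable direct factor, so by comparing characters we see that $V_pA$ is a direct summand of $U \otimes \QQ_p$. Since $V_pA$ is special, so is $U \otimes \QQ_p$. Now apply Theorem \ref{criterion} over $\CC$.
\end{proof}

\begin{lemma}\label{tame}
Let $B$ be $G$-simple, so that $\psi_B = \mu \Tr \chi$ for some $\chi$, and assume that $p>0$ does not divide $|G|$. If $\psi_B$ is not defined over $\QQ$, then $\chi$ is of quaternionic type and $p$ has even residue degree in $\QQ(\chi)$. In particular $\chi(1)$, $[\QQ(\chi):\QQ]$ and $\dim B$ are even.
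\end{lemma}

\begin{proof}
All finite local indices divide $\mu$, so $\chi$ is quaternionic and $\mu$ is odd. We conclude by Lemma \ref{parity} and the equality $2 \dim B = \mu \chi(1) [\QQ(\chi):\QQ]$.
\end{proof}

\section{Proof of the main theorem}

From now on $p>0$. For a subgroup $H \subset G$ we put
$$A^H := \Big(\bigcap_{h \in H} \ker(\rho(h)-1)\Big)^0_{\mathrm{red}}, \qquad [H,A] := \sum_{h \in H} \im(\rho(h)-1).$$
These Abelian subvarieties are complementary up to isogeny, and they are $G$-stable if $H$ is normal. The group $G$ acts on $A/B$ for every $G$-stable $B$, and it acts on $A/[G,A]$ by translations. As in the complex case (\cite{Lange}, \cite{CD}), we split $A$ up to isogeny into such pieces and test freeness on them.

Recall that Abelian subgroups of $\Aut(E,0)$, for an elliptic curve $E$, are cyclic of order dividing $4$ or $6$. The group $\Aut(E,0)$ is cyclic if $p \geq 5$. If $p \in \{2,3\}$, it is $\{\pm 1\}$ for ordinary $E$, while for the supersingular curve it is $\SL(2,\FF_3)$ if $p=2$ and $\Dic_3$ if $p=3$.

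\begin{lemma}\label{fixed}
Let $G$ act on $A$, and let $B \subset A$ be $G$-stable.

(1) If $g$ does not have the eigenvalue $1$ on $B$ and has a fixed point on $A/B$, then $g$ has a fixed point on $A$.

(2) If $g$ has prime order $\ell$ and does not have the eigenvalue $1$ on $A$, then the number of its fixed points is a power of $\ell$.

(3) If $A/G$ is hyperelliptic, then the kernel $N$ of the action on $A/B$ acts on $B$ freely and without translations.
\end{lemma}

\begin{proof}
(1) The element $g$ preserves a coset of $B$, and $\rho(g)-1$ is surjective on $B$.

(2) By (1) the fixed points form a coset of the finite group $\ker(\rho(g)-1)(k)$. This group is killed by $\ell$, because $1 + \rho(g) + \dots + \rho(g)^{\ell-1} = 0$.

(3) The group $N$ preserves $B$. If an element of $N$ translates $B$, its linear part is trivial on $B$ and on $A/B$, hence on $A$.
\end{proof}

\begin{lemma}\label{average}
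Let $G$ act linearly on an Abelian surface $F$.

(1) Let $K \subset G$ be a subgroup with $F^K = 0$. If all elements of a coset $gK$ have the eigenvalue $1$, then all of them have the eigenvalues $1,1,-1,-1$.

(2) If all elements of $G$ have the eigenvalue $1$, then $F^G \neq 0$.
\end{lemma}

\begin{proof}
An element with the eigenvalue $1$ has eigenvalues $1,1,\alpha,\bar\alpha$. Its trace is therefore non-negative, and vanishes only for $\alpha = -1$. In (1) the traces over $gK$ add up to zero, because $\sum_{\kappa \in K} \rho(\kappa) = 0$. If (2) were false, (1) would apply to $K = G$ and to the identity element.
\end{proof}

This recovers the case of surfaces. If $F/N$ is a hyperelliptic surface, then $F^N$ and $[N,F]$ are elliptic curves. By Lemma \ref{fixed}(1), $N$ acts faithfully by translations on $F/[N,F]$. So it is an Abelian subgroup of $\Aut([N,F],0)$, hence cyclic.

In the next three propositions $A/G$ is a hyperelliptic threefold.

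\begin{prop}\label{irregular}
If $A^G \neq 0$, then one of the following holds:
\begin{itemize}
\item[(a)] $G \in \sA$, and its Sylow $p$-subgroup is cyclic;
\item[(b)] $p=2$, and $G$ is $C_2^2$ or $C_2 \times C_6$;
\item[(c)] $p \in \{2,3\}$, $G = \Dic_p$, and the action is as in Theorem \ref{three}(IV).
\end{itemize}
\end{prop}

\begin{proof}
Put $F := [G,A]$, on which $\rho$ is faithful, and let $N$ be the kernel of the action of $G$ on $A/F$ by translations. If $F$ is a curve, then $N=1$ by Lemma \ref{fixed}(1). So $G$ is an Abelian subgroup of $\Aut(F,0)$, and (a) holds. We may therefore assume that $F$ is a surface. Then $A/F$ is an elliptic curve, whence
\begin{equation}\label{quot}
G/N \text{ is Abelian, with cyclic Sylow } p\text{-subgroup.}
\end{equation}

Observe first that $G \in \sA$ whenever $G$ is Abelian. Indeed, the image of $\QQ[G]$ in $\End^0(F)$ is then a product of cyclotomic fields. If it is a field, $G$ is cyclic of an order $d$ with $\varphi(d) \mid 4$. If not, $F$ is isogenous to a product of two $G$-stable curves, and $G \subset C_a \times C_b$ with $a,b \in \{4,6\}$. In particular, (a) holds if $G$ is Abelian and $p \nmid |N|$.

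Assume from now on that (a) does not hold. Then $N \neq 1$, so that $F/N$ is a hyperelliptic surface, and
$$E_1 := F^N, \qquad E_2 := [N,F]$$
are $G$-stable elliptic curves. Let $\rho_i \colon G \to \Aut(E_i,0)$ be the restrictions of $\rho$. The pair $(\rho_1,\rho_2)$ is injective. The image of $\rho_1$ is cyclic by \eqref{quot}, and non-trivial since $F^G = 0$.

Put $K := \ker \rho_1 \supset N$. This group acts on $A/E_2$ by translations, and it does so faithfully by Lemma \ref{fixed}(1). So $K$ is Abelian and embeds in $\Aut(E_2,0)$, hence it is cyclic. Its subgroup $N$ translates by points of the curve $F/E_2$, which is isogenous to $E_1$.

We claim that $p$ divides $|N|$. If $G$ is Abelian, this is because (a) fails. If not, $\rho_2(G)$ is a non-Abelian metacyclic subgroup of $\Aut(E_2,0)$. Then $p \in \{2,3\}$, $E_2$ is supersingular and $\rho_2(G) \cong \Dic_p$. The commutator subgroup of $G$ is isomorphic to that of $\rho_2(G)$, so it has order $p$, and it lies in $N$. The claim follows.

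Thus $p \in \{2,3\}$ and $F/E_2$ has a point of order $p$. Therefore $E_1$ is ordinary and $\rho_1(G) = \{\pm 1\}$. So $K$ has index $2$, and conjugation by any element outside $K$ inverts $N$.

\textbf{Case 1: $G$ is Abelian.} Then $|N| = 2 = p$, and $G$ is a subgroup of $\{\pm 1\} \times C_4$ or of $\{\pm 1\} \times C_6$ with non-cyclic Sylow $2$-subgroup. If $G = \{\pm 1\} \times C_4$, then $N$ lies in the second factor and $G/N \cong C_2^2$, against \eqref{quot}. Hence (b) holds.

\textbf{Case 2: $G$ is not Abelian.} The cyclic group $\rho_2(K) \cong K$ is a proper subgroup of $\rho_2(G)$, and $|G| = 2|K|$. So $\rho_2$ is injective, $G = \Dic_p$, and we may take $K = \langle x \rangle$.

Put $S := A^K$ and $E := E_2$. The group scheme $S \cap E$ lies in the kernel of $\rho_2(x)-1$. For $p=3$ this kernel is trivial, since $x$ has order $6$. For $p=2$ it has order $2$, so it is $\alpha_2$. In this case $A/F$ is ordinary, because it contains the non-trivial $2$-group $G/N$. Hence $S$, which is isogenous to $(A/F) \times E_1$, is ordinary and does not contain $\alpha_2$.

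In both cases we get $A = S \times E$, and $G$ acts diagonally. Moreover $x$ has exactly one fixed point on $E$. This point is fixed by $G$, and we choose it as origin. Then $G$ acts freely on $S$, where $x$ is the translation by a point $a$ of order $2p$ and $y(s) = \sigma(s) + b$ for an involution $\sigma$. The relations $yxy^{-1} = x^{-1}$ and $y^2 = x^p$ read $\sigma(a) = -a$ and $b + \sigma(b) = pa$.
\end{proof}

\begin{prop}\label{regular}
If $A^G = 0$ and $A$ is not $G$-simple, then either $G = C_2^2$, or $G = D_4$ and $p \neq 2$.
\end{prop}

\begin{proof}
We first claim that $\rho$ is faithful on every $G$-stable surface $F \subset A$. Let $E$ be a $G$-stable complement of $F$, and suppose that $z \neq 1$ has trivial linear part on $F$. For every $g \in G$, one of $g$ and $gz$ has non-trivial linear part on $E$, and hence has the eigenvalue $1$ on $F$. So all elements of $G$ have the eigenvalue $1$ on $F$, which contradicts Lemma \ref{average}(2).

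Fix now such $F$ and $E$, which exist by assumption, and let $K \neq G$ be the kernel of the linear action on $E$. The elements outside $K$ have the eigenvalue $1$ on $F$, so $K \neq 1$ by Lemma \ref{average}(2). Furthermore,
\begin{equation}\label{noinv}
F^H = 0 \ \text{ for every subgroup } 1 \neq H \subset K \text{ which is normal in } G,
\end{equation}
since otherwise $A^H$ would be a $G$-stable surface violating the claim.

By \eqref{noinv} and Lemma \ref{average}(1), all elements outside $K$ are involutions. Therefore their linear part on $E$ is $-1$, the group $K$ has index $2$, and it is inverted by every $s \notin K$. So $K$ is Abelian and all its subgroups are normal in $G$. By \eqref{noinv}, every linear character of $K$ occurring in $\psi_F$ is faithful. Hence $K = \langle r \rangle$ is cyclic, of an order $m$ with $\varphi(m) \leq 4$, and $G$ is dihedral of order $2m$.

By Lemma \ref{fixed}(1), every $s \notin K$ acts freely on $Y := A/E$. If an odd prime $\ell$ divided $m$, the subgroup of order $\ell$ of $K$ would have an odd number of fixed points on $Y$, by Lemma \ref{fixed}(2), and $s$ would fix one of them. So $m \in \{2,4,8\}$. For $m=8$ the character $\psi_F$ would be the sum of two distinct characters of real type, which is impossible.

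It remains to exclude $m=4$, $p=2$. The set $\Phi$ of fixed points of $r^2$ on $Y$ is a coset of $Y[2](k) = T_2Y/2T_2Y$. Now $T_2Y$ is a free $\ZZ_2[i]$-module, with $i = \rho(r)$, and its rank is $0$ or $1$ because $p=2$. In the first case $\Phi$ is a point, which is fixed by $s$. In the second case $\Phi$ has four points and $r$ fixes exactly two of them, so $r$ is an odd permutation of $\Phi$. But $s$ and $rs$ are involutions of $\Phi$ without fixed points, so both are even. This is a contradiction.
\end{proof}

The next statement is the analogue, in our situation, of the reducibility theorem of Hiss and Szczepa\'nski \cite{HS} for flat manifolds.

\begin{prop}\label{notsimple}
The threefold $A$ is not $G$-simple.
\end{prop}

\begin{proof}
Otherwise, replace $G$ by a minimal subgroup for which $A$ is simple. By Propositions \ref{irregular} and \ref{regular}, all proper subgroups of $G$ are supersolvable. A finite group with this property is solvable, by a theorem of Huppert \cite{Huppert}.

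Let $M$ be a minimal normal subgroup of $G$. It is elementary Abelian and $A^M = 0$, so $M$ is not cyclic. In particular $M \neq G$, and Proposition \ref{regular} gives $M = \{1,m_1,m_2,m_3\} \cong C_2^2$. Each $m_j$ has the eigenvalue $1$, so $A$ is isogenous to the product of the three elliptic curves $A^{\langle m_j \rangle}$, which $G$ permutes transitively.

Choose $g \in G$, of order a power of $3$, which permutes these curves cyclically. The linear parts of $g^3$ on the three curves are conjugate, and one of them is trivial. Hence $g^3 = 1$. Consider the equivariant isogeny
$$\pi \colon A \to \prod_{j=1}^3 A/[\langle m_j \rangle,A].$$
A point $z$ of its kernel satisfies $\rho(m_j)z = -z$ for all $j$, so $2z = 0$ because $m_3 = m_1m_2$. The element $g$ permutes the three factors cyclically, so it fixes a point $(w,gw,g^2w)$ of the product. The number of points in the fibre of $\pi$ over it is a power of $2$. Therefore $g$ has a fixed point on $A$, a contradiction.
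\end{proof}

We have shown that only the groups listed in Theorem \ref{three} can occur, and that $\Dic_p$ acts as in (IV). We turn to existence.

\begin{lemma}\label{dic}
Let $m \geq 2$. Let $\sigma$ be a linear involution of an Abelian surface $S$, and let $a,b \in S(k)$ be such that $a$ has order $2m$, $\sigma(a) = -a$ and $b + \sigma(b) = ma$. Then $x(s) = s+a$ and $y(s) = \sigma(s) + b$ define a free action of $\Dic_m$ on $S$. Such data exist in every characteristic.
\end{lemma}

\begin{proof}
The relations are immediate. The non-trivial powers of $x$ are non-trivial translations, and every other non-trivial element has square $x^m$. For an example, take an ordinary elliptic curve $E_0$ with a point $c$ of order $2m$, and put
$$S = E_0 \times E_0, \quad \sigma(u,v) = (v,u), \quad a = (c,-c), \quad b = (mc,0). \qedhere$$
\end{proof}

We can now go through the list. Let $E_0$ be an ordinary elliptic curve.

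\begin{itemize}
\item For $p \in \{2,3\}$, the action of $\Dic_p$ in (IV) is free by Lemma \ref{dic}. It has no translations, because its linear part is faithful on $E$.

\item Let $G \in \sA$ have a cyclic Sylow $p$-subgroup. Then $G$ embeds in $E_0(k)$. It also acts faithfully on $\QQ(\zeta_8)$, on $\QQ(\zeta_5)$, or on a product of two of the fields $\QQ(\zeta_3)$, $\QQ(\zeta_4)$. By Lemma \ref{CM} it has a faithful linear action on an Abelian surface $F$, and $(F \times E_0)/G$ is hyperelliptic.

\item Let $p=2$. Choose $c,d \in E_0(k)$ of orders $2$ and $3$, and an automorphism $\zeta$ of order $6$ of the supersingular curve $E$. The commuting maps
$$(u,v,w) \mapsto (u+d,\ v+c,\ \zeta w), \qquad (u,v,w) \mapsto (u+c,\ -v,\ w)$$
of $E_0 \times E_0 \times E$ generate a group $C_6 \times C_2 \supset C_2^2$ without translations. It already acts freely on $E_0 \times E_0$.

\item Since $D_4 \in \HH_3(\CC)$ by \cite{DHS} and \cite{CD}, Theorem \ref{criterion} gives $D_4 \in \HH_3(k)$ for $p \neq 2$.
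\end{itemize}

This completes the proof of Theorem \ref{three}.

\section{Proof of the theorem on fourfolds}

In this section $p \geq 5$. Apart from the number of groups, we use two facts from Demleitner's list \cite[Main Theorem 1]{Dem} of $\HH_4(\CC)$:
\begin{itemize}
\item it contains none of $\Dic_4$, $\Dic_5$, $\Dic_6$, $C_5 \rtimes C_8$;
\item its groups of order divisible by $5$ or $7$ are subgroups of $C_{10} \times C_4$, $C_{10} \times C_6$ or $C_{14}$.
\end{itemize}
Recall also that, in any characteristic, the prime divisors of the order of a hyperelliptic group in dimension four are at most $7$.

\begin{prop}\label{exist}
All groups listed in Theorem \ref{four} belong to $\HH_4(k)$.
\end{prop}

\begin{proof}
Let $G \in \HH_4(\CC)$. If $p \nmid |G|$, we apply Theorem \ref{criterion}. Otherwise $G$ is a subgroup of one of the three Abelian groups above. Each of them has a faithful linear action on an Abelian threefold, by Lemma \ref{CM}, and embeds in an ordinary elliptic curve. The diagonal action on the product is as required.

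For each remaining group it suffices to give a faithful linear action on one Abelian surface and a free action on another one.

For $\Dic_m$ the free action is given by Lemma \ref{dic}. The faithful irreducible characters of $\Dic_m$ belong to the quaternion algebra generated by $\QQ(\zeta_{2m})$ and $y$, with $y^2 = -1$, over the real subfield $F$ of $\QQ(\zeta_{2m})$. For $m = 4,5,6$ we have $F = \QQ(\sqrt 2), \QQ(\sqrt 5), \QQ(\sqrt 3)$. This algebra is ramified at both real places. It can be ramified at a finite place only if this place ramifies in $\QQ(\zeta_{2m})/F$, and there is at most one such place. Since the number of ramified places is even, all finite local indices are $1$. The condition $p \not\equiv \pm 1 \pmod{2m}$ says that $p$ does not split in $F$, so Lemma \ref{ss} gives the linear action.

Finally, let $p=5$. The group $C_5 \rtimes C_8$ embeds in the cyclic algebra of degree $4$ over $\QQ$ generated by $\QQ(\zeta_5)$ and $y$, with $y \zeta_5 y^{-1} = \zeta_5^2$ and $y^4 = -1$. This algebra is split outside $5$ and $\infty$, and has invariant $1/2$ at $\infty$. Hence it is $M_2(\mathbb D_5)$, which gives the linear action.

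The elliptic curve $E_0$ with $j = 1728$ is ordinary in characteristic $5$. Choose points $c,d$ of orders $5$ and $8$, and the automorphism $\iota$ of order $4$ with $\iota(c) = 2c$. Then
$$x(u,v) = (u,\ v+c), \qquad y(u,v) = (u+d,\ \iota(v))$$
is a free action of $C_5 \rtimes C_8$ on $E_0 \times E_0$.
\end{proof}

Conversely, let $A/G$ be a hyperelliptic fourfold. By Lemma \ref{rational} we may assume that $\psi_A$ is not defined over $\QQ$. Then there is a $G$-simple Abelian subvariety $B \subset A$ such that $\psi_B$ is not defined over $\QQ$. The image $\Gamma$ of $G$ in $\Aut(B,0)$ is not Abelian, so $\dim B \geq 2$.

\begin{prop}\label{dim2}
If $\dim B = 2$, then $G$ is one of the groups in (I) and (II) of Theorem \ref{four}.
\end{prop}

\begin{proof}
The action of $G$ on the surface $Y := A/B$ is faithful. Indeed, if its kernel $N$ were non-trivial, then $B/N$ would be a hyperelliptic surface by Lemma \ref{fixed}(3), and $B^N$ would be a $G$-stable curve. Let $T \subset G$ be the Abelian normal subgroup of the elements which translate $Y$. It embeds in $\Gamma$.

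\textbf{Step 1: the group $\Gamma$.} Suppose first that $p \nmid |\Gamma|$. By Lemma \ref{tame}, $\Gamma$ is an irreducible subgroup of $\SL(2,\CC)$ whose character field is real quadratic, and $p$ is inert in this field. So $\Gamma$ is binary octahedral, binary icosahedral, or one of the groups in (I).

Suppose now that $p$ divides $|\Gamma|$. Then $p=5$. Choose $g \in G$ of order $5$ with non-trivial image in $\Gamma$. It does not have the eigenvalue $1$ on $B$, so it has this eigenvalue on $Y$, and therefore $g \in T$. The centralizer of $g$ in $\End^0(B)$ is $\QQ(\zeta_5)$, so its centralizer in $\Gamma$ is contained in $\pm \langle g \rangle$. In particular $\langle g \rangle$ is the Sylow $5$-subgroup of $T$, hence it is normal in $G$.

An involution of $\Gamma$ other than $-1$ would invert $g$. The restriction of $\psi_B$ to the resulting dihedral group would be the sum of two distinct characters of real type, which is impossible. Since $\Gamma$ is not Abelian, its image in $\Aut(\langle g \rangle)$ is $C_2$ or $C_4$. Thus a Sylow $2$-subgroup of $\Gamma$ is a central extension of $C_2$ or $C_4$ by $\{\pm 1\}$ with only one involution, and so it is cyclic. We conclude that $\Gamma$ is $\Dic_5$ or $C_5 \rtimes C_8$.

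In all cases $\Gamma$ has the following properties:
\begin{itemize}
\item no non-trivial element has the eigenvalue $1$ on $B$;
\item there is an element of order $4$;
\item the commutator subgroup $\Gamma'$ is cyclic of order $4$, $5$ or $6$, except in the binary octahedral and icosahedral cases, where it is not Abelian.
\end{itemize}

\textbf{Step 2: the kernel $K$ of $G \to \Gamma$ is trivial.} By Lemma \ref{fixed}(1), all elements outside $K$ act freely on $Y$. Suppose that $K \neq 1$. Its linear action on $Y$ is faithful.

If $Y^K = 0$, then by Lemma \ref{average}(1) all elements outside $K$ have the eigenvalues $1,1,-1,-1$ on $Y$. This cannot hold for both $h$ and $h^2$, where $h$ maps to an element of order $4$ of $\Gamma$. Hence $E_1 := Y^K$ and $E_2 := [K,Y]$ are $G$-stable elliptic curves.

Fix $1 \neq \kappa \in K$. If some $h \in G$ had non-trivial linear part on $E_1$, then $h$ and $h\kappa$ would lie outside $K$, and one of them would not have the eigenvalue $1$ on $Y$. So the linear action on $E_1$ is trivial. It follows that $G$ acts on $Y/E_2$ by translations and embeds in $\Gamma \times \Aut(E_2,0)$.

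The group $\Aut(E_2,0)$ is cyclic. Therefore $K$ is central, $G' \cong \Gamma'$, and $G'$ acts on $Y$ as a group of translations by points of $E_2$. So $G'$ is a cyclic subgroup of $E_2(k)$ of order at least $4$, fixed pointwise by $\rho(\kappa) \neq 1$. This is impossible: passing to a power of prime order, one sees that the fixed points of a non-trivial element of $\Aut(E_2,0)$ are all killed by $2$ or all killed by $3$.

\textbf{Step 3: conclusion.} Now $G = \Gamma$ acts freely on $Y$, so $G/T$ acts freely and without translations on $Y/T$. Hence $G/T$ is cyclic and $G' \subset T$ is Abelian. This rules out the binary octahedral and icosahedral groups.
\end{proof}

\begin{prop}\label{dim3}
We have $\dim B \neq 3$.
\end{prop}

\begin{proof}
Suppose that $\dim B = 3$. By Lemma \ref{tame}, $G$ contains an element $g$ of order $p$. Let $N$ be the kernel of the action of $G$ on the elliptic curve $E := A/B$.

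Assume that $N \neq 1$. Then $B/N$ is a hyperelliptic threefold. Since $B$ is $G$-simple, $B^H = 0$ for every characteristic subgroup $H \neq 1$ of $N$, and in particular no such $H$ is cyclic. By Propositions \ref{regular} and \ref{notsimple}, $N = C_2^2$, and $B$ is isogenous to the product of the three curves $B^{\langle \nu \rangle}$, $1 \neq \nu \in N$. As $p \geq 5$, the map $\rho(g)$ preserves each of these curves and is trivial on them and on $E$. This is a contradiction.

So $G$ acts faithfully on $E$. Let $T$ be the subgroup acting by translations. It contains $g$, and its Sylow $p$-subgroup $P$ is normal in $G$. Hence $B^P = 0$, so $p-1$ divides $6$. Thus $p=7$, and $P = \langle g \rangle$, because $P$ acts faithfully on $B$ through a single Galois orbit of characters.

Since $G$ is not Abelian, $G \neq T$. An element outside $T$ has a fixed point on $E$, so a suitable power $h \notin T$ of it has order $2$ or $3$. By Lemma \ref{fixed}(2), the number of fixed points of $P$ on $A/A^P$ is a power of $7$, so $h$ fixes one of them. The curve $A^P$ is isogenous to $E$, and $\rho(h)$ is non-trivial on it. By Lemma \ref{fixed}(1), $h$ has a fixed point on $A$, a contradiction.
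\end{proof}

\begin{prop}\label{dim4}
We have $B \neq A$.
\end{prop}

\begin{proof}
Suppose that $B = A$, and write $\psi_A = \mu \Tr \chi$. Then $\chi(1) \in \{2,4,8\}$. Every element of $G$ has the eigenvalue $1$ in a representation $W$ with character $\chi$, whence
$$0 = \frac{1}{|G|} \sum_{g \in G} \det(1 - g \mid W) = \sum_i (-1)^i \dim \big(\textstyle\bigwedge^i W\big)^G.$$
If $\chi(1)$ is $2$ or $4$, the non-zero odd exterior powers of $W$ are irreducible of dimension $\chi(1)$, so the right hand side is positive. Hence $\psi_A = \chi$ is irreducible of degree $8$, rational valued and of quaternionic type. Its local index is $2$ at $\infty$ and $1$ at all $\ell \neq p$, so it is $2$ at $p$. Thus $\chi$ is not afforded by a $\QQ_p[G]$-module.

By Solomon's induction theorem \cite[Theorem 8.10]{Isaacs}, the trivial character of $G$ is an integral combination of characters induced from the trivial characters of subgroups $H = C \rtimes Q$, where $C$ is cyclic and $Q$ has prime power order coprime to $|C|$. Multiplying this relation by $\chi$, we find such an $H$ for which $\chi|_H$ is not afforded by a $\QQ_p[H]$-module. In particular $p$ divides $|H|$.

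The group $H$ has a normal subgroup $P = \langle g \rangle$ of order $p$. This is clear if $p$ divides $|C|$. Otherwise $Q$ is a $p$-group, and $p$ does not divide $|\Aut(C)|$ because the prime factors of $|C|$ are at most $7$. Then $H = C \times Q$, and we take $P$ in the centre of $Q$.

Let $L \supset H$ be the normalizer of $P$ in $G$. The character $\chi|_L$ is not defined over $\QQ$, and $A$ is not $L$-simple, since $A^P$ is $L$-stable. By Propositions \ref{dim2} and \ref{dim3}, $L$ is one of the groups in (I) and (II) of Theorem \ref{four}. As $p$ divides $|L|$, we get $p=5$ and $L = \Dic_5$ or $C_5 \rtimes C_8$. In both cases the centralizer of $g$ in $G$ has order $10$.

The eigenvalues of $g$ are the four primitive fifth roots of unity and four times $1$, so $\chi(g) = 3$. Let $\theta$ run over the irreducible characters of $G$. The orthogonality relation $\sum_\theta |\theta(g)|^2 = 10$ shows that $\theta(g) = 0$ unless $\theta$ is trivial or equal to $\chi$. But then
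$$0 = \sum_\theta \theta(1)\theta(g) = 1 + 8 \cdot 3,$$
which is absurd.
\end{proof}

Propositions \ref{exist}--\ref{dim4} give the list in Theorem \ref{four}. Its last assertion follows, because $p$ is congruent to $\pm 1$ modulo each of $8$, $10$ and $12$ exactly when $p \equiv \pm 1, \pm 49 \pmod{120}$.

\begin{remark}
The hyperelliptic threefolds and fourfolds whose group is not in the complex list have no smooth projective lifting to a complete discrete valuation ring of characteristic zero with residue field $k$. Indeed, the \'etale cover $A \to X$ would lift as well, to an Abelian scheme by \cite[Theorem 6.14]{GIT}. The group $G$ would act freely on its geometric generic fibre, with the same faithful character. Hence $G$ would belong to $\HH_n(\CC)$.
\end{remark}

\end{document}
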